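\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\urem}{u_\textup{rem}}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator*{\wlim}{w-lim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of long-range scattering]{A short proof of long-range scattering for time-dependent potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soffer, Stewart and Wu showed that a bounded energy solution of the Schr\"odinger equation with a time-dependent long-range potential is the sum of a Dollard wave and a remainder that spreads sublinearly. We give a short proof, based on the pseudoconformal change of variables, one virial identity and one commutator bound. It works in every dimension and uses two derivatives of the potential.
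\end{abstract}
\maketitle

\section{Introduction}

We consider the Schr\"odinger equation
\begin{equation}\label{eqn:main}
    i\partial_t u = (-\Delta + V(x,t))u, \qquad u(0) = u_0 \in L^2(\R^d),
\end{equation}
for $t \geq 0$ and $d \geq 1$. The potential is real, measurable and $C^2$ in $x$, and for some $\mu \in (1/2,1]$ it satisfies
\begin{equation}\label{eqn:V-cond}
    |D_x^\ell V(x,t)| \lesssim \langle x\rangle^{-\mu-\ell}, \qquad \ell = 0,1,2,
\end{equation}
uniformly in $t$. If $V$ does not depend on time, every solution splits asymptotically into bound states and a modified free wave. Soffer, Stewart and Wu~\cite{SSW} recently proved a substitute for general $V$: if the energy stays bounded, then what is left after removing the modified free wave concentrates in $|x| = o(t)$. The purpose of this note is to give an elementary proof of their theorem.

\subsection{Background and prior work}

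The modified free waves are those of Dollard~\cite{Dollard}. With $p = -i\nabla$, they evolve by the Fourier multiplier
\begin{equation}\label{eqn:Dollard}
    U_D(t,0) = U_D(0,t)^* = e^{it\Delta}e^{-i\nu(p,t)}, \qquad \nu(y,t) = \int_0^t V(2\tau y,\tau)\,d\tau.
\end{equation}
See~\cite{DGbook} for the classical theory. For time-dependent long-range potentials, Kitada and Yajima~\cite{KY} constructed modified wave operators and characterized their ranges. Decompositions into radiation and a weakly bound part were developed for nonlinear equations by Tao~\cite{Tao} and Liu and Soffer~\cite{LS}; see also~\cite{HJW}.

The proof in~\cite{SSW} constructs the Dollard wave operator by stationary phase. It then shows that weakly bound solutions have vanishing exterior radial momentum, using an auxiliary evolution and two more wave operators. This requires higher moment bounds for $x-2pt$, and dyadic and angular decompositions of an oscillatory integral. Further propagation estimates with truncated weights give the sublinear spreading. The argument has since been adapted to a nonlinear problem in~\cite{Soffer}.

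We replace these steps by a direct study of the pseudoconformal profile of $u$. The tools are classical. The phase-corrected profile is due to Yafaev~\cite{Yafaev}, and Derezi\'nski and G\'erard~\cite{DGpos} proved completeness in this representation for time-independent potentials. Tsutsumi and Yajima~\cite{TY} proved scattering for a nonlinear equation by showing that the profile converges first weakly and then strongly. Our virial estimate is the two-body case of Graf's propagation estimate~\cite{Graf} (see also~\cite{SS}), with an explicit weight similar to Nakanishi's~\cite{Nakanishi}. Our commutator bound is proved in the manner of Friedrichs' lemma~\cite{Friedrichs}. What appears to be new is the mass inequality in Lemma~\ref{lem:mass}, which turns the propagation estimate directly into strong convergence.

\subsection{Main result}

\begin{theorem}\label{thm:main}
    For every $u_0 \in L^2(\R^d)$ there are $u_+ \in L^2$ and $\urem \in L^\infty_t L^2_x$ such that the solution of~\eqref{eqn:main} satisfies
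    \begin{equation}\label{eqn:decomp}
        u(t) = U_D(t,0)u_+ + \urem(t), \qquad \wlim_{t\to\infty} U_D(0,t)\urem(t) = 0 \quad\text{in } L^2.
    \end{equation}
    If in addition
    \begin{equation}\label{eqn:energy}
        \|u\|_{L^\infty_t H^1_x} < \infty,
    \end{equation}
    then $u_+ \in H^1$, $\urem \in L^\infty_t H^1_x$, and for every $\epsilon > 0$,
    \begin{equation}\label{eqn:sublinear}
        \lim_{t\to\infty} \|\urem(t)\|_{L^2(|x| \geq \epsilon t)} = 0.
    \end{equation}
\end{theorem}

\begin{remark}
    This contains the main theorem of~\cite{SSW}, Theorem~1.1 there, which takes $d=3$ and assumes~\eqref{eqn:V-cond} for $\ell \leq 8$. The smooth cutoff in that statement is dominated by the indicator function of $\{|x| \geq \epsilon t\}$.
\end{remark}

As a by-product, we obtain a rate for weakly bound solutions with localized data.

\begin{theorem}\label{thm:rate}
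    Assume~\eqref{eqn:energy}, and suppose that $u_+ = 0$ and $|x|^{1/2}u_0 \in L^2$. Then
    \begin{equation}\label{eqn:rate}
        \int |x|\,|u(x,t)|^2\,dx \leq \int |x|\,|u_0(x)|^2\,dx + C t^{\frac{2}{2+\mu}}.
    \end{equation}
\end{theorem}

\begin{remark}
    The exponent $\frac{2}{2+\mu}$ is the one predicted in~\cite[Remark~1.3]{SSW}, while~\cite[Theorem~1.2]{SSW} gives every exponent above $\frac{3}{2+2\mu}$. That theorem does not list~\eqref{eqn:energy} as a hypothesis, although its proof uses it (see~\cite[Section~4.3]{SSW}). We claim no rate without~\eqref{eqn:energy}.
\end{remark}

\subsection{Sketch of the proof}

\subsubsection{Step 1. Pass to the profile}
In the variable $y = x/2t$, with the free and Dollard phases removed, $u$ becomes a function $w$ solving $\partial_t w = \frac{i}{4t^2}(\nabla - i\nabla\nu)^2w$. Testing this equation shows that $w(t)$ has a weak limit $w_+$, which gives~\eqref{eqn:decomp}. The estimate~\eqref{eqn:sublinear} says that the convergence is strong away from $y=0$, that is, that no mass is lost there in the limit.

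\subsubsection{Step 2. Show that no mass is lost}
After time $T$, a component of $w$ with frequency $N$ changes its phase by about $N^2/T$, but it travels a distance of only about $N/T$. We therefore follow its mass and ignore its phase. A commutator bound shows that the local mass carried at time $T$ by frequencies $o(T)$ is still present in $w_+$. The virial identity shows that every late interval $[t,2t]$ contains a time $T$ at which almost all of the local mass has such frequencies.

\medskip
The two steps occupy Sections~\ref{sec:profile} and~\ref{sec:sublinear}. Section~\ref{sec:rate} is needed only for Theorem~\ref{thm:rate}.

\section{Notation and preliminary results}

\subsection{Notation}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^d)$, and $\cF f = \hat f$ for the unitary Fourier transform. Constants may depend on $d$, $\mu$, $V$ and $\|u_0\|$, on the bound~\eqref{eqn:energy} when it is assumed, and on the fixed test functions $\phi$ and $\chi$. They never depend on $t$, $T$, $N$, $R$ or $\delta$.

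\subsection{Preliminary results}

Multiplication by $V$ is bounded on $L^2$, $H^1$ and $H^2$, uniformly in $t$. By Duhamel's formula, the unitary propagator $U(t,s)$ of~\eqref{eqn:main} is bounded on these spaces, locally uniformly in time. If $u_0 \in H^2$, then $u \in C_tH^2_x$ and $\partial_t u \in L^\infty_{t,\mathrm{loc}}L^2_x$, which justifies the computations below for almost every $t$. The resulting identities are understood in time-integrated form, and extend by density to $L^2$ data, or to $H^1$ data if they involve a gradient of the solution.

With $j = \im(\bar u\nabla u)$, the local laws for mass and momentum are
\begin{equation}\label{eqn:laws}
    \partial_t|u|^2 = -2\dv j, \qquad
    \partial_t j = -2\dv\re(\nabla\bar u\otimes\nabla u) + \tfrac12\nabla\Delta|u|^2 - |u|^2\nabla V.
\end{equation}
For $u_0 \in H^1$ and any Lipschitz function $\theta(x) \geq 0$, the first law gives
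\begin{equation}\label{eqn:flux}
    \int\theta|u(t)|^2\,dx \leq \int\theta|u_0|^2\,dx + 2\int_0^t\|u(s)\nabla\theta\|\,\|\nabla u(s)\|\,ds.
\end{equation}
(If $\theta$ is unbounded, use $\min(\theta,n)$ and let $n\to\infty$.) The two laws together give the following virial identity. Theorem~\ref{thm:main} uses only the case $\lambda(t) = t$.

\begin{lemma}\label{lem:virial}
    Let $u_0 \in H^1$, let $\lambda(t) \geq 1$ be smooth, and set
    \begin{equation*}
        a = (|x|^4+\lambda^4)^{1/4}, \qquad Q = D_x^2a, \qquad M(t) = \int \left(a_t|u|^2 + 2\nabla a\cdot j\right)dx.
    \end{equation*}
    Then $Q \geq 0$ everywhere, $Q \gtrsim \lambda^{-1}I$ where $|x| \sim \lambda$, and
    \begin{equation}\label{eqn:virial}
        M'(t) = \int \bar Z\cdot QZ\,dx + O\left(|\lambda''| + \lambda^{-1-\mu}\right), \qquad Z = \Big(2p - \frac{\lambda'}{\lambda}x\Big)u.
    \end{equation}
\end{lemma}
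\begin{proof}
    The eigenvalues of $Q$ are $3\lambda^4|x|^2a^{-7}$ along $x$ and $|x|^2a^{-3}$ on $x^\perp$, which gives the lower bounds. By~\eqref{eqn:laws} and integration by parts,
    \begin{equation*}
        M' = \int\left(a_{tt}|u|^2 + 4\nabla a_t\cdot j + 4\nabla\bar u\cdot Q\nabla u\right)dx - \int\left(\Delta^2a + 2\nabla a\cdot\nabla V\right)|u|^2\,dx.
    \end{equation*}
    The function $a$ is smooth and homogeneous of degree one in $(x,\lambda) \neq 0$. Euler's relation, applied to $\nabla a$ and to $\partial_\lambda a = (\lambda/a)^3$, gives
    \begin{equation*}
        \nabla a_t = -\frac{\lambda'}{\lambda}Qx, \qquad a_{tt} = \Big(\frac{\lambda'}{\lambda}\Big)^2x\cdot Qx + \lambda''\Big(\frac{\lambda}{a}\Big)^3.
    \end{equation*}
    Hence the first integrand equals $\bar Z\cdot QZ + O(|\lambda''|\,|u|^2)$. In the second, $|\Delta^2a| \lesssim \lambda^{-3}$ by homogeneity. Also $|\nabla a| = (|x|/a)^3 \leq (|x|/\lambda)^{1+\mu}$, so $|\nabla a\cdot\nabla V| \lesssim \lambda^{-1-\mu}$.
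\end{proof}

\section{Existence of the scattering state}\label{sec:profile}

Since~\eqref{eqn:V-cond} remains true when $\mu$ is decreased, we may assume $1/2 < \mu < 1$ in proving Theorem~\ref{thm:main}. For $t \geq 1$, define the unitary operator $\cP(t)$ and the profiles $v$ and $w$ by
\begin{equation*}
    (\cP(t)f)(y) = (2it)^{d/2}e^{-it|y|^2}f(2ty), \qquad v(t) = \cP(t)u(t), \qquad w(t) = e^{i\nu}v(t),
\end{equation*}
where $\nu = \nu(y,t)$ is the phase in~\eqref{eqn:Dollard}.

\begin{proposition}\label{prop:weak}
    As $t\to\infty$, $w(t)$ converges weakly in $L^2$ to some $w_+$. Moreover, $e^{i\nu}\cP(t)U_D(t,0)f \to \hat f$ in $L^2$ for every $f \in L^2$.
\end{proposition}
\begin{proof}
    Expanding the square in the kernel $(4\pi it)^{-d/2}e^{i|x-x'|^2/(4t)}$ of $e^{it\Delta}$ gives
    \begin{equation}\label{eqn:factor}
        \cP(t)e^{it\Delta} = \cF e^{i|x|^2/(4t)} = e^{-i\Delta/(4t)}\cF.
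    \end{equation}
    From this identity, or by direct differentiation,
    \begin{equation}\label{eqn:v}
        i\partial_tv = -\frac{1}{4t^2}\Delta v + V(2ty,t)v.
    \end{equation}
    Since $\partial_t\nu = V(2ty,t)$, it follows that
    \begin{equation}\label{eqn:w}
        \partial_tw = \frac{i}{4t^2}Lw, \qquad L = L(t) = e^{i\nu}\Delta e^{-i\nu} = \Delta - 2iA\cdot\nabla - c,
    \end{equation}
    where $A = \nabla\nu$ and $c = i\Delta\nu + |A|^2$. For $\ell = 1,2$, the hypothesis~\eqref{eqn:V-cond} gives $|D_y^\ell\nu| \lesssim \int_0^t\tau^\ell(\tau|y|)^{-\mu-\ell}\,d\tau$. Thus, for each $r>0$,
    \begin{equation}\label{eqn:A}
        |A| + |D_yA| \lesssim_r t^{1-\mu} \quad\text{and}\quad |c| \lesssim_r t^{2-2\mu} \qquad\text{on } \{|y| \geq r\}.
    \end{equation}

    Let $\phi \in C_c^\infty(\R^d\setminus\{0\})$, so that $\|L\phi\| \lesssim t^{2-2\mu}$. Then
    \begin{equation}\label{eqn:Cook}
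        \Big|\frac{d}{dt}\langle\phi,w\rangle\Big| \leq \frac{\|L\phi\|\,\|u_0\|}{4t^2} \lesssim t^{-2\mu},
    \end{equation}
    which is integrable on $[1,\infty)$. Next, if $\hat f = \phi$, then~\eqref{eqn:factor} and $|e^{is}-1| \leq |s|$ give
    \begin{equation*}
        \|e^{i\nu}\cP(t)U_D(t,0)f - \phi\| = \|(e^{-i\Delta/(4t)}-1)e^{-i\nu}\phi\| \leq \frac{\|L\phi\|}{4t} \lesssim t^{1-2\mu} \to 0.
    \end{equation*}
    Both claims follow, since such $\phi$ are dense in $L^2$, $\|w(t)\| = \|u_0\|$, and $e^{i\nu}\cP(t)U_D(t,0)$ is unitary.
\end{proof}

Now set $u_+ = \cF^{-1}w_+$ and $\urem(t) = u(t) - U_D(t,0)u_+$, so that $\urem \in L^\infty_tL^2_x$. For every $f \in L^2$,
\begin{equation*}
    \langle f,U_D(0,t)u(t)\rangle = \langle e^{i\nu}\cP(t)U_D(t,0)f,w(t)\rangle \to \langle\hat f,w_+\rangle = \langle f,u_+\rangle,
\end{equation*}
which proves~\eqref{eqn:decomp}. The operators $U_D$ are isometries of $H^1$. So if~\eqref{eqn:energy} holds, then $U_D(0,t)u(t)$ is bounded in $H^1$, its weak limit $u_+$ lies in $H^1$, and $\urem \in L^\infty_tH^1_x$. Finally, Proposition~\ref{prop:weak} gives $e^{i\nu}\cP(t)\urem(t) = w(t) - w_+ + o(1)$ in $L^2$, and therefore
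\begin{equation}\label{eqn:reduction}
    \|\urem(t)\|_{L^2(|x|\geq\epsilon t)} = \|w(t)-w_+\|_{L^2(|y|\geq\epsilon/2)} + o(1).
\end{equation}

\begin{remark}
    The bound~\eqref{eqn:Cook} is uniform over $\|u_0\| \leq 1$, so $U(0,t)\cP(t)^*e^{-i\nu}\phi$ converges in norm. Hence the wave operator $\slim_{t\to\infty}U(0,t)U_D(t,0)$ also exists. We will not need it.
\end{remark}

\section{Sublinear spreading of the remainder}\label{sec:sublinear}

From now on we assume~\eqref{eqn:energy}. It remains to prove~\eqref{eqn:sublinear}, which we reduce to a local statement.

\begin{proposition}\label{prop:strong}
    For every real $\chi \in C_c^\infty(\R^d\setminus\{0\})$, we have $\chi w(t) \to \chi w_+$ in $L^2$ as $t\to\infty$.
\end{proposition}

\begin{proof}[Proof of~\eqref{eqn:sublinear}, assuming Proposition~\ref{prop:strong}]
    For fixed $t$ and $R$, apply~\eqref{eqn:flux} with $\theta(x) = \min(1,\frac{|x|}{2Rt})$:
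    \begin{equation*}
        \|w(t)\|_{L^2(|y|\geq R)}^2 = \|u(t)\|^2_{L^2(|x|\geq 2Rt)} \leq \int\min\Big(1,\frac{|x|}{2Rt}\Big)|u_0|^2\,dx + \frac CR.
    \end{equation*}
    The integral tends to zero as $t\to\infty$. Taking $\chi = 1$ on $\{\epsilon/2 \leq |y| \leq R\}$, we obtain
    \begin{equation*}
        \limsup_{t\to\infty}\|w(t)-w_+\|_{L^2(|y|\geq\epsilon/2)} \leq (C/R)^{1/2} + \|w_+\|_{L^2(|y|\geq R)}.
    \end{equation*}
    Let $R\to\infty$ and use~\eqref{eqn:reduction}.
\end{proof}

We fix $\chi$ for the rest of the section.

\subsection{The mass inequality}

\begin{lemma}\label{lem:mass}
    For all $T \geq 1$ and $N > 0$,
    \begin{equation}\label{eqn:mass}
        \|\chi w(T)\|^2 \leq \|\chi w_+\|^2 + \frac{\|\nabla(\chi w(T))\|^2}{N^2} + C\Big(\frac NT + T^{1-2\mu}\Big).
    \end{equation}
\end{lemma}
\begin{proof}
    Let $K = \chi e^{\Delta/N^2}\chi$. Its kernel is
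    \begin{equation*}
        k(y,z) = \chi(y)\chi(z)G(y-z), \qquad G(h) = (4\pi)^{-d/2}N^de^{-N^2|h|^2/4}.
    \end{equation*}
    Since $k \in C_c^\infty$, the operator $K$ is compact. We claim that
    \begin{equation}\label{eqn:comm}
        \|[L(t),K]\|_{L^2\to L^2} \lesssim N + t^{2-2\mu}.
    \end{equation}
    As $L$ is symmetric, its transpose is $\bar L = \Delta + 2iA\cdot\nabla - \bar c$. Writing $S = \nabla_y+\nabla_z$, we find that $[L,K]$ has the kernel
    \begin{equation*}\begin{split}
        (L_y - \bar L_z)k ={}& \big(\nabla_y - \nabla_z - 2iA(z)\big)\cdot Sk\\
        &- 2i\big(A(y)-A(z)\big)\cdot\nabla_yk - \big(c(y)-\bar c(z)\big)k.
    \end{split}\end{equation*}
    The operator $S$ annihilates $G(y-z)$, so in $Sk$ only the cutoffs are differentiated. Moreover, \eqref{eqn:A} gives $|A(y)-A(z)| \lesssim t^{1-\mu}\min(1,|y-z|)$ for $y,z \in \supp\chi$: use the bound on $D_yA$ when $|y-z|$ is small, and the bound on $A$ otherwise. The kernel is therefore bounded by a constant times
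    \begin{equation*}
        |\nabla G(h)| + t^{2-2\mu}\big(G(h) + |h|\,|\nabla G(h)|\big), \qquad h = y-z.
    \end{equation*}
    By scaling, this function of $h$ has $L^1$ norm $O(N+t^{2-2\mu})$, and Young's inequality proves~\eqref{eqn:comm}.

    By~\eqref{eqn:w} and~\eqref{eqn:comm},
    \begin{equation*}
        \Big|\frac{d}{dt}\langle w,Kw\rangle\Big| = \frac{|\langle w,[L,K]w\rangle|}{4t^2} \lesssim Nt^{-2} + t^{-2\mu}.
    \end{equation*}
    Since $K$ is compact and $w(t) \rightharpoonup w_+$, we have $\langle w(t),Kw(t)\rangle \to \langle w_+,Kw_+\rangle$. Integrating over $[T,\infty)$ thus gives
    \begin{equation*}
        \langle w(T),Kw(T)\rangle \leq \langle w_+,Kw_+\rangle + C\big(N/T + T^{1-2\mu}\big).
    \end{equation*}
    Now~\eqref{eqn:mass} follows from Plancherel's theorem and the inequalities $1 - |\xi|^2/N^2 \leq e^{-|\xi|^2/N^2} \leq 1$.
\end{proof}

\subsection{Completing the proof}

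\begin{proof}[Proof of Proposition~\ref{prop:strong}]
    Differentiating the definition of $v$ gives $\nabla v = it\,\cP(t)(2p - x/t)u$, so
    \begin{equation*}
        b(t) := t^{-1}\|\chi\nabla v(t)\| = \Big\|\chi\Big(\frac{x}{2t}\Big)\Big(2p-\frac xt\Big)u(t)\Big\|.
    \end{equation*}
    Apply Lemma~\ref{lem:virial} with $\lambda = t$. Then $|a_t|,|\nabla a| \leq 1$, so $M$ is bounded by~\eqref{eqn:energy}. The error in~\eqref{eqn:virial} is $O(t^{-1-\mu})$, which is integrable. Since $Q \geq 0$, and $Q \gtrsim t^{-1}I$ on the support of $\chi(x/2t)$, integrating~\eqref{eqn:virial} yields
    \begin{equation*}
        \int_1^\infty b(s)^2\,\frac{ds}{s} < \infty.
    \end{equation*}
    In particular, $\int_t^{2t}b(s)\,\frac{ds}{s} \to 0$ as $t\to\infty$, by the Cauchy--Schwarz inequality. We can therefore choose $T = T(t) \in [t,2t]$ with $b(T) \to 0$. At these times, \eqref{eqn:A} gives
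    \begin{equation*}
        \|\nabla(\chi w(T))\| \lesssim Tb(T) + T^{1-\mu} = o(T).
    \end{equation*}
    The local mass changes little between $t$ and $T$. Indeed, $|w| = |v|$, so by~\eqref{eqn:v},
    \begin{equation*}
        \Big|\|\chi w(T)\|^2 - \|\chi w(t)\|^2\Big| = \Big|\int_t^T\!\!\int\chi\nabla\chi\cdot\im(\bar v\nabla v)\,dy\,\frac{ds}{s^2}\Big| \lesssim \int_t^{2t}b(s)\,\frac{ds}{s} \to 0.
    \end{equation*}
    For any $\delta > 0$, Lemma~\ref{lem:mass} with $N = \delta T$ now shows that
    \begin{equation*}
        \limsup_{t\to\infty}\|\chi w(t)\|^2 \leq \|\chi w_+\|^2 + C\delta.
    \end{equation*}
    Hence $\limsup_{t\to\infty}\|\chi w(t)\| \leq \|\chi w_+\|$. Together with $\chi w(t) \rightharpoonup \chi w_+$, this implies strong convergence.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The rate of spreading for localized data}\label{sec:rate}

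We deduce Theorem~\ref{thm:rate} from Theorem~\ref{thm:main} by a convexity argument of the kind used by Derezi\'nski~\cite{Der}. Here $\mu \in (1/2,1]$ has its original value, and $\alpha = \frac{2}{2+\mu}$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
    For $t \leq 1$, the bound~\eqref{eqn:rate} follows from~\eqref{eqn:flux} with $\theta = |x|$. For fixed $t \geq 1$ and $\epsilon > 0$, the choice $\theta = \max(|x|-\epsilon t,0)$ gives
    \begin{equation*}
        \int|x|\,|u(t)|^2\,dx \leq \epsilon t\|u_0\|^2 + \int|x|\,|u_0|^2\,dx + C\int_0^t\|u(s)\|_{L^2(|x|\geq\epsilon s)}\,ds.
    \end{equation*}
    Since $u = \urem$, the last term is $o(t)$ by~\eqref{eqn:sublinear}. As $\epsilon$ is arbitrary, the left side is $o(t)$.

    Now take $\lambda = t^\alpha$ in Lemma~\ref{lem:virial}, and let $m(t) = \int a|u|^2\,dx$. Since $|x| \leq a \leq |x|+t^\alpha$, we have $m(t) = o(t)$. Testing the mass law in~\eqref{eqn:laws} against $n\tanh(a/n)$ and letting $n\to\infty$ shows that $m' = M$. Thus $\liminf_{s\to\infty}M(s) \leq 0$.

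    The value of $\alpha$ makes both errors in~\eqref{eqn:virial} of size $t^{\alpha-2}$, so $M' \geq -Ct^{\alpha-2}$. Hence
    \begin{equation*}
        M(t) \leq \liminf_{s\to\infty}M(s) + Ct^{\alpha-1} \leq Ct^{\alpha-1}.
    \end{equation*}
    Integrating gives $\int|x|\,|u(t)|^2\,dx \leq m(t) \leq m(1) + Ct^\alpha$. By the case $t=1$ we have $m(1) \leq \int|x|\,|u_0|^2\,dx + C$, and~\eqref{eqn:rate} follows.
\end{proof}

\end{document}
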